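\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sfL}{{\sf L}}
\newcommand{\sfT}{{\sf T}}
\newcommand{\sfR}{\check{\sf R}}
\newcommand{\W}{{\bf W}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}

\title{Intertwining operators for the Sklyanin algebra\\
without summation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Representations of the Sklyanin algebra with spins $\ell$ and $-\ell-1$
are intertwined by an elliptic hypergeometric series in the shift
operator. By results of Zabrodin and of Derkachov, Karakhanyan and
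Kirschner, these series satisfy inversion and star-triangle relations
and yield a solution of the Yang--Baxter equation for arbitrary spins.
A short proof of all these statements is given. It rests on the fact
that an intertwiner for a product of two $L$-operators is determined by
its leading term. No sum or integral is evaluated.
\end{abstract}

\section{Introduction}

The Sklyanin algebra \cite{Skl1} is the algebra behind the $L$-operators
of the eight-vertex model. For each complex number $\ell$, the spin, it
acts by difference operators in one variable \cite{Skl2}. A spin chain
built on these representations requires an $R$-operator which exchanges
two $L$-operators of arbitrary spins and obeys the Yang--Baxter equation.

Such an operator was obtained by Derkachov, Karakhanyan and Kirschner
\cite{DKK} and by Zabrodin \cite{Z11}. It has four factors. Two are
ratios of elliptic gamma-functions. The other two are copies of the
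operator $\W$ which intertwines the spins $\ell$ and $-\ell-1$, an
infinite series in shifts first found in \cite{Z00}. The Yang--Baxter
equation is a consequence of star-triangle relations between the factors.
These relations, and the formula for the inverse of $\W$, are the hard
part of the construction. In \cite{DKK,Z11} the series are multiplied
out, each coefficient is brought to the form of a balanced
very-well-poised sum, and that sum is evaluated by the theorem of
Frenkel and Turaev \cite{FT}.

Other approaches are known. Derkachov and Spiridonov \cite{DS} replace
$\W$ by an integral operator, and then the elliptic beta integral takes
the place of the Frenkel--Turaev sum. Rains obtains multivariate versions
of the series and of the star-triangle relation from his theory of the
interpolation kernel \cite[Section 4]{R18}, and treats them again within
the theory of elliptic double affine Hecke algebras \cite[Section 8]{R20}.

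Here we show that only the first term of each series has to be examined.
The lowest coefficient of a product of $L$-operators is a matrix of rank
one, and its image and kernel dictate the shift with which a non-zero
intertwiner must begin. Hence two intertwiners with the same leading term
are equal. The leading term of $\W$ is a conjugated translation, and for
translations the inversion and star-triangle relations are evident. The
whole proof uses the difference equation for the elliptic gamma-function,
the product formulas for theta-functions and the location of the zeros
of $\theta_1$.

Several ingredients are borrowed. The factorized $L$-operator is taken
from \cite{KZ,Z00}. The exchange identity of Section 4 and its use for
the kernel of $\W$ follow \cite{Z11} (see also \cite{DKK}); both are
proved anew below. The passage from permutations of parameters to the
Yang--Baxter equation is that of \cite{DKK}. Deducing the Yang--Baxter
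equation from uniqueness of an intertwiner is a classical device in
finite dimensions; for factorized elliptic $L$-operators see \cite{QF}
and the account in \cite{Y}. In its usual form it fails here, since every
$\eta$-periodic function commutes with the $L$-operator. Arguments with
leading terms of formal difference operators occur in the work of Rains
\cite{R20}. What we add is the lemma of Section 6, which shows that all
the non-uniqueness is visible in the leading term, and the resulting
proof of the inversion and star-triangle relations.

Sections 2 and 3 introduce the operators and state the theorem. The two
elementary intertwining relations are established in Sections 4 and 5.
Section 6 contains the lemma and its consequences, and Section 7 deals
with the $R$-operator. Section 8 consists of remarks. The standard
formulas for special functions that we use are listed in the Appendix.

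\section{The $L$-operator of the Sklyanin algebra}

We write $\theta_a(x)=\theta_a(x|\tau)$,
$\bar\theta_a(x)=\theta_a(x|\frac{\tau}{2})$ and $\theta=\theta_1$.
Throughout, $\mathrm{Im}\,\tau>0$, $\mathrm{Im}\,\eta>0$, and $\eta$ is
incommensurate with the periods:
\begin{equation}\label{eta}
\theta(2k\eta)\neq 0,\qquad k=1,2,\ldots
\end{equation}
The generators of the Sklyanin algebra in the representation of spin
$\ell$ are
\[
{\bf s}^{(\ell)}_a=\sum_{\e=\pm1}\e\,
\frac{\theta_{a+1}(2\e z-2\ell\eta)}{\theta(2z)}\,e^{\e\eta\p_z},
\qquad a=0,1,2,3,
\]
and the $L$-operator with spectral parameter $\lambda$ is
\begin{equation}\label{Ldef}
\frac12\begin{pmatrix}
\theta_1(2\lambda){\bf s}_0+\theta_4(2\lambda){\bf s}_3&
\theta_2(2\lambda){\bf s}_1+\theta_3(2\lambda){\bf s}_2\\
\theta_2(2\lambda){\bf s}_1-\theta_3(2\lambda){\bf s}_2&
\theta_1(2\lambda){\bf s}_0-\theta_4(2\lambda){\bf s}_3
\end{pmatrix}.
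\end{equation}
Consider the covector and the vector
\[
\bra{x}=\bigl(\bar\theta_4(x),\ \bar\theta_3(x)\bigr),\qquad
\ket{x}=\begin{pmatrix}\bar\theta_3(x)\\-\bar\theta_4(x)\end{pmatrix}.
\]
Both are even in $x$. Taking the trace in (\ref{prod}) gives
\begin{equation}\label{scal}
\bk{x}{y}=2\,\theta(x+y)\,\theta(x-y).
\end{equation}
Put $u=\lambda+\ell\eta$ and $v=\lambda-(\ell+1)\eta$. By (\ref{prod})
with $x=\e z+v+\eta$ and $y=\e z-u$, the matrix (\ref{Ldef}) equals
\begin{equation}\label{L}
\sfL(u,v)=\frac{1}{2\theta(2z)}\sum_{\e=\pm1}\e\,
\ket{z-\e u}\;e^{\e\eta\p_z}\,\bra{z+\e v},
\end{equation}
where the shift also acts on the covector to its right. We have
$u-v=(2\ell+1)\eta$, and the exchange $u\leftrightarrow v$ amounts to
$\ell\to-\ell-1$ with $\lambda$ fixed. The parameters $\lambda_+$,
$\lambda_-$ of \cite{Z11} are $u+\frac\eta2$, $v+\frac\eta2$.

\section{Formal difference operators}

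An {\it operator with base} $s\in\CC^n$ is a formal series
\[
X=\sum_{k\in\ZZ_{\geq0}^n}x_k(z)\,e^{(s+2k\eta)\cdot\p},
\qquad z=(z_1,\ldots,z_n),
\]
whose coefficients are meromorphic functions, either scalar or
$2\times2$ matrix valued. The term with $k=0$ is called the
{\it leading term}; it is allowed to vanish. Operators are multiplied by
the rule $e^{s\cdot\p}x(z)=x(z+s)e^{s\cdot\p}$, and every coefficient of
a product is a finite sum. Under multiplication the bases add and the
leading terms multiply. Equalities are understood coefficientwise, as
they are in \cite{DKK,Z11}. For example, $\sfL(u,v)$ has base $-\eta$.

It is convenient to absorb an exponential into the elliptic
gamma-function:
\begin{equation}\label{g}
g(x)=e^{-\pi i(x-\eta)^2/4\eta}\,\Gamma(x|\tau,2\eta),
\qquad g(x+2\eta)=\kappa\,\theta(x)\,g(x).
\end{equation}
The second equation is (\ref{gam}), with a constant $\kappa\neq0$.
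Define the function
\begin{equation}\label{M}
M_\mu(x,y)=f_\mu(x+y)f_\mu(x-y),\qquad
f_\mu(t)=\frac{g(t+\mu+\eta)}{g(t-\mu+\eta)},
\end{equation}
and, with $(x)_k=\prod_{j=0}^{k-1}\theta(x+2j\eta)$, the operator with
base $-\alpha$
\begin{equation}\label{W}
\W(\alpha)=e^{-\pi i\alpha}\,\frac{g(2z-2\alpha+2\eta)}{g(2z+2\eta)}
\sum_{k\geq0}\frac{\theta(2z-2\alpha+4k\eta)}{\theta(2z-2\alpha)}\,
\frac{(2z-2\alpha)_k\,(-2\alpha)_k}{(2z+2\eta)_k\,(2\eta)_k}\,
e^{(2k\eta-\alpha)\p_z}.
\end{equation}
Substitution of (\ref{g}) shows that $M_\mu(x,y)$ is the function
$W^{x,y}(\mu)$ of \cite[(4.14)]{Z11} and that $\W(\alpha)$ is the
${}_4\omega_3$ series of \cite[(5.10)]{Z11}, normalizations included.

A subscript $j$ on $\sfL$ or $\W$ indicates action in the variable $z_j$,
and $M_\mu$ without arguments stands for multiplication by
$M_\mu(z_1,z_2)$. For pairs $u=(u_1,u_2)$ and $v=(v_1,v_2)$ the
$R$-operator is
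\begin{equation}\label{R}
\sfR_{12}(u|v)=M_{u_1-v_2}\,\W_2(u_2-v_2)\,\W_1(u_1-v_1)\,M_{u_2-v_1},
\end{equation}
and $\sfR_{23}$ is the same operator in the variables $z_2,z_3$.

\begin{theorem}[\cite{Z11,DKK}]
For all complex values of the parameters, the following hold.
\begin{enumerate}
\item[\rm(i)] $\W(u-v)\,\sfL(u,v)=\sfL(v,u)\,\W(u-v)$. In particular,
$\W_\ell\,{\bf s}_a^{(\ell)}={\bf s}_a^{(-\ell-1)}\,\W_\ell$ for
$\W_\ell=\W((2\ell+1)\eta)$ and $a=0,1,2,3$.
\item[\rm(ii)] $\W(-\alpha)\,\W(\alpha)=1$.
\item[\rm(iii)] $\W_j(\alpha)\,M_{\alpha+\beta}\,\W_j(\beta)
=M_\beta\,\W_j(\alpha+\beta)\,M_\alpha$ for $j=1$ and for $j=2$.
\item[\rm(iv)] $\sfR_{12}(u|v)\,\sfL_1(u_1,u_2)\,\sfL_2(v_1,v_2)
=\sfL_1(v_1,v_2)\,\sfL_2(u_1,u_2)\,\sfR_{12}(u|v)$.
\item[\rm(v)] $\sfR_{12}(v|w)\,\sfR_{23}(u|w)\,\sfR_{12}(u|v)
=\sfR_{23}(u|v)\,\sfR_{12}(u|w)\,\sfR_{23}(v|w)$.
\end{enumerate}
\end{theorem}

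The two cases of (iii) are the star-triangle relations (7.8) and (7.7) of
\cite{Z11}, written for operators instead of kernels.

\section{The exchange identity}

For $\mu=a-b$ and any signs $\e,\delta=\pm1$ we have
\begin{equation}\label{E}
M_\mu(x-\e\eta,\,y)\,\bk{x+\e a}{y-\delta b}
=M_\mu(x,\,y+\delta\eta)\,\bk{x+\e b}{y-\delta a}.
\end{equation}
Indeed, $M_\mu(x,y)$ and $\ket{y}$ are even in $y$, so the substitution
$y\to-y$ reverses $\delta$ and we may take $\delta=\e$. By (\ref{scal})
and (\ref{M}), the two sides then have the common factor
$2f_\mu(x-y-\e\eta)\,\theta(x-y+\e(a+b))$. With $t=x+y$, what remains is
\[
f_\mu(t-\e\eta)\,\theta(t+\e\mu)=f_\mu(t+\e\eta)\,\theta(t-\e\mu),
\]
which is immediate from (\ref{g}).

For $\bu=(u_1,u_2,u_3,u_4)$ let
$\sfT(\bu)=\sfL_1(u_1,u_2)\,\sfL_2(u_3,u_4)$. Explicitly,
\begin{equation}\label{T}
\sfT(\bu)=\sum_{\e,\delta=\pm1}
\frac{\e\delta\,\ket{z_1-\e u_1}}{4\theta(2z_1)\theta(2z_2)}\;
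e^{\e\eta\p_1}\,\bk{z_1+\e u_2}{z_2-\delta u_3}\,e^{\delta\eta\p_2}\,
\bra{z_2+\delta u_4}.
\end{equation}
When $M_\mu$ is moved to the middle scalar product from the left, it
becomes $M_\mu(z_1-\e\eta,z_2)$. When it is moved there from the right,
it becomes $M_\mu(z_1,z_2+\delta\eta)$. Thus (\ref{E}) gives, term by term,
\begin{equation}\label{MT}
M_{u_2-u_3}\,\sfT(u_1,u_2,u_3,u_4)=\sfT(u_1,u_3,u_2,u_4)\,M_{u_2-u_3}.
\end{equation}

\section{The intertwining operator for arbitrary spin}

Part (i) of the theorem is another reading of (\ref{E}). Set
\[
\alpha=u-v,\qquad a=v,\qquad b=u+\eta,\qquad \mu=a-b=-\alpha-\eta .
\]
The only denominators in (\ref{W}) that do not involve $z$ are the
non-zero constants $(2\eta)_k$. So near any given $(u,v)$, and for generic
$z$, each coefficient in (i) is continuous in $(u,v)$. We may therefore
assume that $\theta(2b)\neq0$ and $2\alpha\notin\ZZ+\tau\ZZ+2\eta\ZZ$.

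Using $(x)_k=\kappa^{-k}g(x+2k\eta)/g(x)$, we find that the coefficient
of $e^{(2k\eta-\alpha)\p_z}$ in $\W(\alpha)$ is
\begin{equation}\label{ker}
c\,\theta(2\zeta)\,M_\mu(\zeta,z)\Big|_{\zeta=z-\alpha+2k\eta}\,,
\qquad c=\kappa\,e^{-\pi i\alpha}\,\frac{g(2\eta)}{g(-2\alpha)}.
\end{equation}
This formula is valid for {\it all} $k\in\ZZ$. To see this, note that
$g(2\eta)$ is finite and non-zero. By (\ref{g}) and (\ref{eta}), $g$ is
then finite and non-zero at $2\eta,4\eta,\ldots$ and has poles at
$0,-2\eta,\ldots$ Hence the factor $f_\mu(\zeta-z)$ is regular on every
line $\zeta=z-\alpha+2k\eta$, and its value
$g(2k\eta-2\alpha)/g(2k\eta+2\eta)$ is zero for $k<0$.

Now take $\zeta=z-\alpha+(2k+1)\eta$ with $k\in\ZZ$, and compare the
coefficients of $e^{((2k+1)\eta-\alpha)\p_z}$ on the two sides of (i).
By (\ref{L}) and (\ref{ker}), they are $\frac12c\,\theta(2\zeta)$ times
the two sides of
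\begin{equation}\label{mat}
\sum_{\e=\pm1}\frac{\e\,M_\mu(\zeta-\e\eta,z)}{\theta(2\zeta)}\,
\ket{\zeta-\e b}\bra{\zeta+\e a}
=\sum_{\delta=\pm1}\frac{\delta\,M_\mu(\zeta,z+\delta\eta)}{\theta(2z)}\,
\ket{z-\delta a}\bra{z+\delta b}.
\end{equation}
We check (\ref{mat}) for independent $z$ and $\zeta$. By (\ref{scal}),
\[
\bk{t+\e b}{t-\e b}=2\e\,\theta(2t)\,\theta(2b),\qquad
\bk{t+\e b}{t+\e b}=0 .
\]
So for generic $z,\zeta$ the covectors $\bra{\zeta\pm b}$ form a basis,
and so do the vectors $\ket{z\pm b}$. Multiply (\ref{mat}) by
$\bra{\zeta+\e b}$ on the left and by $\ket{z-\delta b}$ on the right.
One term of each sum survives, and the result is $2\theta(2b)$ times
(\ref{E}) with $x=\zeta$, $y=z$. This proves (\ref{mat}) and the first
statement of (i). The statement about the generators follows from
(\ref{Ldef}) on choosing $\lambda$ with all $\theta_a(2\lambda)\neq0$.

\section{Leading terms and the star-triangle relations}

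A scalar operator $X$ in $z_1,z_2$ will be called an {\it intertwiner
from $\bu$ to $\bu'$} if
\begin{equation}\label{int}
X\,\sfT(\bu)=\sfT(\bu')\,X\qquad\mbox{and $X$ has base}\quad
s=(u_1'-u_1,\ u_4-u_4').
\end{equation}
The composition of intertwiners from $\bu$ to $\bu'$ and from $\bu'$ to
$\bu''$ is an intertwiner from $\bu$ to $\bu''$. Let $\sigma_i$ exchange
$u_i$ and $u_{i+1}$. By (i) and (\ref{MT}), the operators
\begin{equation}\label{S}
S_1(\bu)=\W_1(u_1-u_2),\qquad S_2(\bu)=M_{u_2-u_3},\qquad
S_3(\bu)=\W_2(u_3-u_4)
\end{equation}
are intertwiners from $\bu$ to $\sigma_1\bu$, $\sigma_2\bu$ and
$\sigma_3\bu$, respectively.

\begin{lemma}
Two intertwiners from $\bu$ to $\bu'$ with the same leading term are equal.
\end{lemma}

\begin{proof}
Suppose that their difference $X=\sum_k x_k(z)e^{(s+2k\eta)\cdot\p}$ is
not zero, and choose $k=(k_1,k_2)$ with $x_k\not\equiv0$ and $k_1+k_2$
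minimal. We show that $k=0$, which contradicts the hypothesis.

The leading term of $\sfT(\bu)$ is the term $\e=\delta=-1$ of (\ref{T}).
It has the form
\[
\varphi_{\bu}(z)\,\ket{z_1+u_1}\bra{z_2-u_4-\eta}\,e^{-\eta(\p_1+\p_2)},
\qquad
\varphi_{\bu}(z)=\frac{\bk{z_1-u_2-\eta}{z_2+u_3}}
{4\theta(2z_1)\theta(2z_2)}\not\equiv0 .
\]
Compare the coefficients of $e^{(s+2k\eta)\cdot\p-\eta(\p_1+\p_2)}$ in
(\ref{int}). By the choice of $k$, only $x_k$ and the leading terms of
$\sfT(\bu)$, $\sfT(\bu')$ contribute. With $p=z_1+u_1'$ and
$q=z_2-u_4'-\eta$ we obtain
\[
x_k(z)\,\varphi_{\bu}(z+s+2k\eta)\;\ket{p+2k_1\eta}\bra{q+2k_2\eta}
=x_k(z_1-\eta,z_2-\eta)\,\varphi_{\bu'}(z)\;\ket{p}\bra{q}.
\]
The right side is annihilated by $\bra{p}$ from the left and by $\ket{q}$
from the right. The scalar factor on the left side is a non-zero
meromorphic function. Therefore $\bk{p}{p+2k_1\eta}$ and
$\bk{q+2k_2\eta}{q}$ vanish identically in $p$ and $q$. By (\ref{scal})
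this means $\theta(2k_1\eta)=\theta(2k_2\eta)=0$, and (\ref{eta}) gives
$k_1=k_2=0$.
\end{proof}

The leading term of (\ref{W}) is
\[
{\bf V}(\alpha)=e^{-\pi i\alpha}\,g(2z+2\eta)^{-1}\,
e^{-\alpha\p_z}\,g(2z+2\eta).
\]
Clearly ${\bf V}(0)=1$ and, for any function $h$,
\begin{equation}\label{V}
{\bf V}(\alpha){\bf V}(\beta)={\bf V}(\alpha+\beta),\qquad
{\bf V}(\alpha)\,h(z)=h(z-\alpha)\,{\bf V}(\alpha).
\end{equation}

\medskip\noindent{\it Proof of} (ii).
Take $u_1-u_2=\alpha$. Then $\W_1(-\alpha)\W_1(\alpha)$ and $1$ are
intertwiners from $\bu$ to $\bu$. Their leading terms agree by (\ref{V}),
so the lemma applies. \qed

\medskip\noindent{\it Proof of} (iii).
Take $\alpha=u_2-u_3$. If $j=1$, take $\beta=u_1-u_2$. The two sides of
(iii) are then the compositions of the operators (\ref{S}) along
$\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, so both are
intertwiners from $\bu$ to $(u_3,u_2,u_1,u_4)$. If $j=2$, take
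$\beta=u_3-u_4$. The two sides are the compositions along
$\sigma_3\sigma_2\sigma_3$ and $\sigma_2\sigma_3\sigma_2$, and both are
intertwiners from $\bu$ to $(u_1,u_4,u_3,u_2)$.

It remains to compare leading terms. As a function of $z=z_j$, we have
$M_\mu=h(z+\mu)/h(z-\mu)$, where
\[
h(z)=g(z+z_2+\eta)\,g(z-z_2+\eta)\quad(j=1),\qquad
h(z)=\frac{g(z_1+z+\eta)}{g(z_1-z+\eta)}\quad(j=2).
\]
By (\ref{V}),
\[
{\bf V}(\alpha)\,M_{\alpha+\beta}\,{\bf V}(\beta)
=\frac{h(z+\beta)}{h(z-2\alpha-\beta)}\,{\bf V}(\alpha+\beta)
=M_\beta\,{\bf V}(\alpha+\beta)\,M_\alpha ,
\]
and the lemma finishes the proof. \qed

\section{The $R$-operator}

Read from right to left, the factors of (\ref{R}) are the intertwiners
(\ref{S}) for the steps
\[
(u_1,u_2,v_1,v_2)\to(u_1,v_1,u_2,v_2)\to(v_1,u_1,u_2,v_2)
\to(v_1,u_1,v_2,u_2)\to(v_1,v_2,u_1,u_2).
\]
This proves (iv).

For the Yang--Baxter equation take three variables and $\bu\in\CC^6$.
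Extend (\ref{S}) by $S_4(\bu)=M_{u_4-u_5}(z_2,z_3)$ and
$S_5(\bu)=\W_3(u_5-u_6)$. On pairs consisting of a point $\bu$ and an
operator $X$, consider the maps
\[
\hat\sigma_i:\ (\bu,X)\mapsto\bigl(\sigma_i\bu,\ S_i(\bu)X\bigr),
\qquad i=1,\ldots,5.
\]
They are involutions, by (ii) and $M_{-\mu}M_\mu=1$. They satisfy
$\hat\sigma_i\hat\sigma_{i+1}\hat\sigma_i
=\hat\sigma_{i+1}\hat\sigma_i\hat\sigma_{i+1}$ by (iii). If $|i-j|\geq2$,
then $\hat\sigma_i$ and $\hat\sigma_j$ commute: the operators $S_i$ and
$S_j$ depend on disjoint pairs of parameters, and either they involve
disjoint sets of variables or both are multiplication operators. These
are the defining relations of the symmetric group $\mathfrak S_6$.
Consequently the composition of the operators $S_i$ along a word depends
only on the starting point and on the permutation represented by the word.

Start from $(u_1,u_2,v_1,v_2,w_1,w_2)$. Each side of (v) is the
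composition along a word of length twelve, and both words represent the
permutation that exchanges the first pair with the third. Thus (v) holds,
and the theorem is proved. \qed

\section{Concluding remarks}

The coefficients of the two sides of (ii) and (iii) beyond the leading one
were never computed. When they are written out, as in
\cite[Appendix B]{Z11}, their equality is a Frenkel--Turaev summation.
These summations are thus consequences of the argument above.

The reasoning of Section 7 works unchanged with $N$ variables and the
group $\mathfrak S_{2N}$. The $R$-operator corresponds to the word
$\sigma_2\sigma_3\sigma_1\sigma_2$, and the face-type operator of
\cite[(7.9)]{Z11} to the word $\sigma_3\sigma_4\sigma_2\sigma_3$. Raising
all indices by one in the proof of (v) therefore gives the Yang--Baxter
equation for the face-type operator as well.

We have not revisited two further topics of \cite{Z11}, the vacuum vectors
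and the ${}_{10}\omega_9$ form of the face weights; the theorem does not
depend on them. The lemma relies on the series being one-sided, so it says
nothing about the integral operators of \cite{DS}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\subsubsection*{Theta-functions}

The Jacobi theta-functions are
\[
\theta_3(x|\tau)=\sum_{n\in\ZZ}e^{\pi i\tau n^2+2\pi inx},\qquad
\theta_2(x|\tau)=\sum_{n\in\ZZ+\frac12}e^{\pi i\tau n^2+2\pi inx},
\]
together with $\theta_4(x|\tau)=\theta_3(x+\frac12|\tau)$ and
$\theta_1(x|\tau)=-\theta_2(x+\frac12|\tau)$. The function $\theta_1$ is
odd and vanishes exactly on $\ZZ+\tau\ZZ$. The other three are even. With
$P_a=\theta_a(x+y)\theta_a(x-y)$, the classical product formulas read
\begin{equation}\label{prod}
\ket{y}\bra{x}=
\begin{pmatrix}
\bar\theta_3(y)\bar\theta_4(x)&\bar\theta_3(y)\bar\theta_3(x)\\
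-\bar\theta_4(y)\bar\theta_4(x)&-\bar\theta_4(y)\bar\theta_3(x)
\end{pmatrix}
=\begin{pmatrix}P_1+P_4&P_2+P_3\\P_2-P_3&P_1-P_4\end{pmatrix}.
\end{equation}

\subsubsection*{Elliptic gamma-function}

The elliptic gamma-function \cite{Ru} is
\[
\Gamma(x|\tau,2\eta)=\prod_{m,n\geq0}
\frac{1-e^{2\pi i((m+1)\tau+2(n+1)\eta-x)}}{1-e^{2\pi i(m\tau+2n\eta+x)}}.
\]
Its zeros and poles lie in $\ZZ+\tau\ZZ+2\eta\ZZ$, and none of them lies
in the strip $0<\mathrm{Im}\,x<\mathrm{Im}(\tau+2\eta)$, which contains
$x=2\eta$. The product expansion of $\theta_1$ gives
\begin{equation}\label{gam}
\Gamma(x+2\eta|\tau,2\eta)=\kappa\,e^{\pi ix}\,\theta(x)\,
\Gamma(x|\tau,2\eta),\qquad
\kappa=-i\,e^{-\pi i\tau/4}\prod_{n\geq1}(1-e^{2\pi in\tau})^{-1}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Skl1} E.~K.~Sklyanin, {\it Some algebraic structures connected
with the Yang--Baxter equation}, Funct. Anal. Appl. {\bf 16} (1982)
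263--270.

\bibitem{Skl2} E.~K.~Sklyanin, {\it Some algebraic structures connected
with the Yang--Baxter equation. Representations of quantum algebras},
Funct. Anal. Appl. {\bf 17} (1983) 273--284.

\bibitem{DKK} S.~Derkachov, D.~Karakhanyan and R.~Kirschner,
{\it Yang--Baxter $R$ operators and parameter permutations},
Nucl. Phys. B {\bf 785} (2007) 263--285, arXiv:hep-th/0703076.

\bibitem{Z11} A.~Zabrodin, {\it Intertwining operators for Sklyanin
algebra and elliptic hypergeometric series}, J. Geom. Phys. {\bf 61}
(2011) 1733--1754, arXiv:1012.1228. Equation numbers refer to the arXiv
text.

\bibitem{Z00} A.~Zabrodin, {\it Commuting difference operators with
elliptic coefficients from Baxter's vacuum vectors}, J. Phys. A {\bf 33}
(2000) 3825, arXiv:math/9912218.

\bibitem{FT} I.~Frenkel and V.~Turaev, {\it Elliptic solutions of the
Yang--Baxter equation and modular hypergeometric functions}, in: The
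Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997,
171--204.

\bibitem{DS} S.~E.~Derkachov and V.~P.~Spiridonov, {\it Yang--Baxter
equation, parameter permutations, and the elliptic beta integral},
Russian Math. Surveys {\bf 68} (2013) 1027--1072, arXiv:1205.3520.

\bibitem{R18} E.~M.~Rains, {\it Multivariate quadratic transformations and
the interpolation kernel}, SIGMA {\bf 14} (2018) 019, arXiv:1408.0305.

\bibitem{R20} E.~M.~Rains, {\it Elliptic double affine Hecke algebras},
SIGMA {\bf 16} (2020) 111, arXiv:1709.02989.

\bibitem{KZ} I.~Krichever and A.~Zabrodin, {\it Vacuum curves of elliptic
$L$-operators and representations of Sklyanin algebra},
arXiv:solv-int/9801022.

\bibitem{QF} Y.-H.~Quano and A.~Fujii, {\it Yang--Baxter equation for
$A^{(1)}_{n-1}$ broken $\ZZ_N$ models}, Mod. Phys. Lett. A {\bf 8} (1993)
1585.

\bibitem{Y} M.~Yamazaki, {\it Root-of-unity limit of the $A_{n-1}$ lens
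elliptic gamma function solution of the star-star relation},
arXiv:2610.41438.

\bibitem{Ru} S.~N.~M.~Ruijsenaars, {\it First order analytic difference
equations and integrable quantum systems}, J. Math. Phys. {\bf 38} (1997)
1069--1146.

\end{thebibliography}
\end{document}
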